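\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On the fibers of families of exponential maps:\\ Birch's theorem for subspaces of arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider $d$ generalized polynomial equations in $d+k$ positive variables, with one positive parameter per monomial.
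For $k=0$, M\"uller, Hofbauer, and Regensburger studied when there is exactly one solution for all parameters and right-hand sides.
We treat arbitrary $k$.
A single condition on sign vectors is necessary and sufficient for every solution set to be a $k$-dimensional manifold with the homology of a point.
Under this condition, almost all solution sets are diffeomorphic to $\R^k$;
without it, not even the parity of their Euler characteristic is constant.
For $k \le 3$, the condition characterizes when the associated exponential maps are trivial bundles with fiber $\R^k$.
For all $k$, we characterize when they are such bundles for all small perturbations of the exponents.
The case $k=0$ corrects the published criterion for bijectivity.
As an application, we describe continua of complex-balanced equilibria in generalized mass-action systems.
\end{abstract}

\section{Introduction}

Let $W = (w^1,\ldots,w^n) \in \R^{d \times n}$ and $\tilde W = (\tilde w^1,\ldots,\tilde w^n) \in \R^{\tilde d \times n}$ have ranks $d$ and $\tilde d$.
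In logarithmic coordinates $x \in \R^{\tilde d}$, a system of generalized polynomial equations with coefficients $W$, exponents $\tilde W$, and parameters $c \in \R^n_{>0}$ reads
\[
F_c(x) := \sum_{i=1}^n c_i \e^{\tilde w^i \cdot x} w^i = y .
\]
The map $F_c$ takes its values in $C^\circ = W \R^n_{>0}$, the interior of $C = \cone W$. We denote the solution sets and their expected dimension by
\[
X_{c,y} = F_c^{-1}(y) \qquad \text{and} \qquad k = \tilde d - d .
\]
We ask when $X_{c,y}$ is topologically trivial for all $c>0$ and $y \in C^\circ$.
For $k=0$, this means that all maps $F_c \colon \R^d \to C^\circ$ are bijective. The classical instance is Birch's theorem.

\begin{thm}[\cite{Fulton}, Section~4.2]
If $W = \tilde W$, then every $F_c$ maps $\R^d$ diffeomorphically onto $C^\circ$.
\end{thm}

Sufficient conditions for bijectivity, in terms of the subspaces $S = \ker W$ and $\tilde S = \ker \tilde W$, were found in~\cite{MR12,CMPY}.
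The work closest to ours is that of M\"uller, Hofbauer, and Regensburger~\cite{MHR}.
Their main result, Theorem~14, gives three conditions for bijectivity, and their Theorem~31 characterizes its robustness under perturbations of the exponents.
Both results assume $k=0$, since they rest on Hadamard's global inversion theorem.
Later work treats unique solvability for a fixed right-hand side, up to an exponential manifold~\cite{DM}, and existence via degree theory~\cite{BDG,Bihan}.
For a single equation in several variables, separating hyperplanes for the exponents yield contractibility of the set where the polynomial is negative~\cite{FT} and criteria for a constant isotopy type of the zero set~\cite{DRT}.

In this work, we remove the assumption $k=0$, for any number of equations.
One condition on the sign vectors of $S^\perp$ and $\tilde S$ decides whether all solution sets are acyclic manifolds of dimension $k$ (in particular, nonempty and connected), see Theorem~\ref{main}.
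It implies that almost all of them are diffeomorphic to $\R^k$.
We obtain this for \emph{all} solution sets if $k \le 3$, and for every $k$ if the condition is robust, see Theorem~\ref{robust}.
One question stays open: if $k \ge 4$ and the condition is not robust, we do not know whether the solution sets for the exceptional parameters, which are acyclic, are also diffeomorphic to $\R^k$.

For $k=0$, our condition differs from the criterion in~\cite{MHR}.
In fact, the three conditions given there are not sufficient for bijectivity, see Example~\ref{exa:mhr}. Our proofs do not use that criterion.

For $k>0$, the solution sets in question are unbounded, so properness of $F_c$ is no longer available.
Instead, we view $X_{c,y}$ as the intersection of an affine space with a product of $n$ exponential curves, and we compare each curve with a tangent line.
Our main tool is a recursion over sign vectors which shows that the two intersections, slightly thickened, have the same proper homotopy type.
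Distances to the curves are measured along the antidiagonal, as in Minty's treatment of monotone relations~\cite{Minty}.
For the converse, we test Euler characteristics on half-spaces, an idea from Euler calculus~\cite{Schapira}.

\subsection*{Organization of the work and main results}

Section~\ref{sec:fam} collects known facts on nondegenerate solutions and definable sets.

Section~\ref{sec:main} contains the main result, Theorem~\ref{main}.
Its key ingredient, Lemma~\ref{key}, is proved in Subsection~\ref{sec:def}.
In Subsection~\ref{sec:special}, we discuss the cases $k=0$ and $k=1$.

In Section~\ref{sec:robust}, we perturb the exponents and obtain Theorem~\ref{robust}.
In Section~\ref{sec:crn}, we turn to reaction networks.
Two appendices deal with (\ref{app:top}) the recognition of $\R^k$ and (\ref{app:alt}) a theorem of the alternative.

\subsection*{Notation}

Inequalities, $\e^z$, $\ln$, $\sign$, and the product $\circ$ are understood componentwise.
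For $\sigma \in \{-,0,+\}^n$, the sets $\sigma^-,\sigma^0,\sigma^+$ contain the indices with the respective sign, and $\supp \sigma = \sigma^- \cup \sigma^+$.
In products, signs stand for $-1,0,1$.
We write $\rho \le \tau$ if $\rho^- \subseteq \tau^-$ and $\rho^+ \subseteq \tau^+$.
The closure $\overline{T}$ of a set $T$ of sign vectors consists of all $\rho$ with $\rho \le \tau$ for some $\tau \in T$.

Manifolds are smooth and, unless stated otherwise, have no boundary.
A space is \emph{acyclic} if it has the integral homology of a point.
A continuous map is \emph{proper} if preimages of compact sets are compact. In a \emph{proper homotopy equivalence}, both maps and both homotopies are proper.
We call $F_c$ a \emph{trivial $\R^k$-bundle} if it is the first component of a diffeomorphism $\R^{\tilde d} \to C^\circ \times \R^k$.

\section{Families of exponential maps} \label{sec:fam}

Throughout, $0 \le d, \tilde d \le n$ are arbitrary. Note that $S^\perp = \im W^\trans$ and $\tilde S^\perp = \im \tilde W^\trans$.

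\subsection{Previous results on nondegenerate solutions}

The Jacobian matrix of $F_c$ at $x$ is
\[
J(v) = W \diag(v) \tilde W^\trans, \qquad \text{where } v = c \circ \e^{\tilde W^\trans x} .
\]
By~\cite[Theorem~3.6]{MR12}, injectivity of all $F_c$, injectivity of all $J(v)$ with $v>0$, and $\sign(S) \cap \sign(\tilde S^\perp) = \{0\}$ are equivalent.
We need the transposed statement.

\begin{lem} \label{subm}
The matrix $J(v)$ is surjective for all $v>0$ if and only if $\sign(S^\perp) \cap \sign(\tilde S) = \{0\}$.
\end{lem}
\begin{proof}
$J(v)$ fails to be surjective exactly if $v \circ u \in \tilde S$ for some nonzero $u \in S^\perp$.
\end{proof}

In this case, all $F_c$ are submersions, and every nonempty $X_{c,y}$ is an orientable manifold of dimension $k$.

\subsection{Previous results on definable sets} \label{sec:omin}

The family of solution sets is definable in the real exponential field, which is o-minimal~\cite{Wilkie}.
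We recall two consequences, see~\cite[Chapters~4 and~9]{vdD}.

First, every definable set $X$ has an \emph{Euler characteristic} $\chi(X)$, the alternating count of the cells in a cell decomposition.
It is additive and invariant under definable bijections.
For a definable map $f \colon X \to Y$, the sets $Y_j = \{ y \in Y \mid \chi(f^{-1}(y)) = j \}$ are definable, finitely many are nonempty, and
\begin{equation} \label{fubini}
\chi(X) = \sum_j j \, \chi(Y_j) .
\end{equation}
By successive projections, a nonempty, open, convex, definable subset of $\R^m$ has $\chi = (-1)^m$.
For locally closed sets, $\chi$ is the Euler characteristic of cohomology with compact supports.
Hence an acyclic definable manifold of dimension $m$ has $\chi = (-1)^m$, too.

Second, definable families are piecewise trivial.
In particular, all pairs $(c,y)$ outside a closed subset of $\R^n_{>0} \times C^\circ$ of measure zero have a neighborhood $U$ such that
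$\{ (c',y',x) \mid (c',y') \in U, \, x \in X_{c',y'} \}$ is homeomorphic, over $U$, to $U \times X_{c,y}$.
We call these pairs \emph{generic}.

\section{Trivial solution sets} \label{sec:main}

The following sign condition will turn out to be decisive:
\begin{equation} \label{sc} \tag{sc}
\parbox{0.75\textwidth}{there are no $\tau \in \sign(S^\perp)$ and nonzero $\rho \in \sign(\tilde S)$ such that $\rho \le \tau$ and $\rho^- = \tau^-$.}
\end{equation}
Since both sets are symmetric, \eqref{sc} says that, whenever $0 \neq \rho \le \tau$, the sign vector $\tau$ takes both signs on $\rho^0$.
It excludes $\rho = \tau$ and hence implies the condition in Lemma~\ref{subm}.
We begin with its necessity.

\begin{lem} \label{nec}
If the parity of $\chi(X_{c,y})$ is the same for all $c>0$ and $y \in C^\circ$, then \eqref{sc} holds.
\end{lem}
\begin{proof}
Let $\pi$ be the orthogonal projection of $\R^n$ onto $\tilde S$, and consider
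\[
\Phi \colon \R^n \to \Omega = \tilde S \times C^\circ, \quad z \mapsto (\pi z, W \e^z) .
\]
The fiber over $(\pi \ln c, y)$ is $\ln c + \tilde W^\trans X_{c,y}$. Hence the Euler characteristics of all fibers have the same parity.
By~\eqref{fubini} and $\chi(\R^n) = \pm 1$, they are odd.
By~\eqref{fubini} again, $\chi(\Phi^{-1}(U))$ is odd for every nonempty, open, convex, definable $U \subseteq \Omega$.

Suppose that $u = W^\trans \eta$ and $\tilde u \in \tilde S$ have sign vectors $\tau$ and $\rho$ violating~\eqref{sc}. Let
\[
h(z) = \sum_{i=1}^n h_i(z_i), \qquad h_i(z_i) = u_i \e^{z_i} - \tilde u_i z_i .
\]
For $t \in \R$, the set $\{h<t\}$ is the preimage of $\{ (\gamma,y) \in \Omega \mid \eta \cdot y - \tilde u \cdot \gamma < t \}$, which is nonempty since $\tilde u \neq 0$.
Thus $\chi(\{h<t\})$ is odd.

Let $I = \tau^- = \rho^-$. For $i \in I$, we have $u_i, \tilde u_i<0$, and $h_i$ has a unique maximum point.
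For $i \notin I$, either $u_i = \tilde u_i = 0$ or $u_i>0$ and $\tilde u_i \ge 0$, and $h_i$ is convex and bounded below. Choose
\[
t = \sum_{i \in I} \max h_i + \sum_{i \notin I} \inf h_i ,
\]
and project $\{h<t\}$ to $\R^I$. The fibers are open and convex, and exactly one of them is empty, namely the one over the maximum point.
By~\eqref{fubini}, $\chi(\{h<t\}) = \pm\big( (-1)^{\abs{I}} - 1 \big)$ is even, a contradiction.
\end{proof}

For sufficiency, fix $c>0$ and $y \in C^\circ$. Choose $a \in \R^n_{>0}$ with $Wa = y$ and a number $0 < \eps < \min_i a_i$.
We work in the affine space
\[
A = (\ln c + \tilde S^\perp) \times (a+S) \subseteq \R^n \times \R^n
\]
of dimension $n+k$, with the maximum norm. For $q = (z,v) \in A$, define the \emph{residuals} $r_i(q)$ and $\ell_i(q)$ as the unique solutions of
\[
v_i - r_i = \e^{z_i + r_i} \qquad \text{and} \qquad v_i - \ell_i = 1 + z_i + \ell_i .
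\]
Both are decreasing in $z_i$ and increasing in $v_i$. The absolute values of their partial derivatives sum to one, so they have Lipschitz constant one.
From $\e^t \ge 1+t$, we get $r_i \le \ell_i$.
For $g \in \{r,\ell\}$ and $0 \le \delta \le \eps$, we introduce the closed sets
\begin{align*}
Z &= \{ q \in A \mid r_i(q) \le \eps \text{ and } \ell_i(q) \ge -\eps \text{ for all } i \} , \\
Z^g_\delta &= \{ q \in A \mid \abs{g_i(q)} \le \delta \text{ for all } i \} \subseteq Z .
\end{align*}
Setting $z = \ln c + \tilde W^\trans x$ and $s = r(q)$ yields a homeomorphism
\begin{equation} \label{thick}
Z^r_\delta \cong \{ (s,x) \mid s \in [-\delta,\delta]^n, \; x \in X_{c \circ \e^s, \, y - Ws} \} .
\end{equation}
In particular, $Z^r_0 \cong X_{c,y}$.

\begin{lem} \label{key}
Assume \eqref{sc}. For $g \in \{r,\ell\}$ and $0<\delta \le \eps$, the inclusion $Z^g_\delta \subseteq Z$ is a proper homotopy equivalence.
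\end{lem}

We postpone the proof and first derive our main result.

\begin{thm} \label{main}
The following statements are equivalent:
\begin{enumerate}
\item
Condition \eqref{sc} holds.
\item
For all $c>0$, the map $F_c$ is a submersion, and $X_{c,y}$ is an acyclic manifold of dimension $k$ for all $y \in C^\circ$.
\item
The parity of $\chi(X_{c,y})$ is the same for all $c>0$ and $y \in C^\circ$.
\end{enumerate}
They imply that $k \ge 0$ and that $X_{c,y}$ is diffeomorphic to $\R^k$ for all generic $(c,y)$.
If $0 \le k \le 3$, they are further equivalent to:
\begin{enumerate}
\item[4.]
$F_c$ is a trivial $\R^k$-bundle for all $c>0$.
\end{enumerate}
\end{thm}
\begin{proof}
(4 $\Rightarrow$ 2 $\Rightarrow$ 3): Clear from Subsection~\ref{sec:omin}. (3 $\Rightarrow$ 1): By Lemma~\ref{nec}.

(1 $\Rightarrow$ 2): By Lemma~\ref{subm}, $F_c$ is a submersion, and hence $k \ge 0$.
Moreover, $S^\perp \cap \tilde S = \{0\}$, that is, $S + \tilde S^\perp = \R^n$.
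Thus the affine map $\ell \colon A \to \R^n$ is surjective, and $Z^\ell_\eps \cong [-\eps,\eps]^n \times \R^k$.
By Lemma~\ref{key}, every $Z^r_\delta$ with $0<\delta\le\eps$ is properly homotopy equivalent to $\R^k$, and all inclusions between these sets are proper homotopy equivalences.

The one-point compactifications of the sets $Z^r_\delta$ are nested, and their intersection is $Z^r_0 \cup \{\infty\}$.
By the continuity of \v{C}ech cohomology~\cite[Section~6.6]{Spanier}, cohomology with compact supports satisfies
\[
H^*_{\mathrm{cpt}}(X_{c,y}) \cong \varinjlim_{\delta \to 0} H^*_{\mathrm{cpt}}(Z^r_\delta) \cong H^*_{\mathrm{cpt}}(\R^k) .
\]
Hence $X_{c,y}$ is nonempty. It is an orientable $k$-manifold, and Poincar\'e duality, $H_j \cong H^{k-j}_{\mathrm{cpt}}$, shows that it is acyclic.

If $(c,y)$ is generic, then \eqref{thick} gives $Z^r_\delta \cong [-\delta,\delta]^n \times X_{c,y}$ for small $\delta$.
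So $X_{c,y}$ itself is properly homotopy equivalent to $\R^k$. By Lemma~\ref{recog} in Appendix~\ref{app:top}, it is diffeomorphic to $\R^k$.

(2 $\Rightarrow$ 4) for $k \le 3$: By Lemma~\ref{recog} and Theorem~\ref{meigniez} in Appendix~\ref{app:top}.
\end{proof}

\subsection{A recursion over sign vectors} \label{sec:def}

In this subsection, we assume \eqref{sc} and prove Lemma~\ref{key}. For a sign vector $\sigma$, let
\begin{align*}
K_\sigma &= \{ (\zeta,u) \in \tilde S^\perp \times S \mid \sigma_i \zeta_i \le 0 \le \sigma_i u_i \text{ for all } i \} , \\
Z_\sigma &= \{ q \in A \mid r_i(q) \le \eps \text{ for } i \in \sigma^+, \; \ell_i(q) \ge -\eps \text{ for } i \in \sigma^- \} \supseteq Z .
\end{align*}
Along directions in the convex cone $K_\sigma$, all $\sigma_i r_i$ and $\sigma_i \ell_i$ are nondecreasing.
Further, $K_{-\sigma} = -K_\sigma$, and $K_{\sigma'} \subseteq K_\sigma$ for $\sigma \le \sigma'$.
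The sign condition enters only through the next lemma.

\begin{lem} \label{dir}
There are vectors $p^\sigma \in K_\sigma$ for all $\sigma \neq 0$, with $p^{-\sigma} = -p^\sigma$ and norm at most one, such that, for every bounded set $B \subseteq A$,
\begin{equation} \label{exit}
(B + t p^\sigma + K_\sigma) \cap Z_\sigma = \emptyset \quad \text{for all large } t .
\end{equation}
\end{lem}
\begin{proof}
It suffices to find $\hat p^\sigma \in K_\sigma$ satisfying~\eqref{exit}.
Then also $\hat p^\sigma - \hat p^{-\sigma} \in \hat p^\sigma + K_\sigma$ satisfies~\eqref{exit}, and we rescale these vectors by a common factor.

Let $(z,v) \in B$ and $(z',v') \in Z_\sigma$ with $(z'-z,v'-v) \in K_\sigma$. Then
\begin{align*}
z_i' \le z_i \quad &\text{and} \quad v_i \le v_i' \le \eps + \e^{z_i'+\eps} && \text{for } i \in \sigma^+, \\
v_i' \le v_i \quad &\text{and} \quad z_i \le z_i' \le v_i' - 1 + 2\eps && \text{for } i \in \sigma^- .
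\end{align*}
Hence $v_i'$ for $i \in \supp\sigma$ and $z_i'$ for $i \in \sigma^-$ are bounded in terms of $B$.
We have to choose $\hat p^\sigma$ such that $(z'-z,v'-v) \in t \hat p^\sigma + K_\sigma$ with $t \ge 0$ gives a bound on $t$.
In each of the following cases, we apply Theorem~\ref{alt} in Appendix~\ref{app:alt}.

\emph{Case 1: $\sigma \notin \sign(S^\perp)$.}
There is $u \in S$ with $\sigma_i u_i \ge 0$ for all $i$ and $\sigma_j u_j>0$ for some $j$.
Let $\hat p^\sigma = (0,u)$. Then $t \sigma_j u_j \le \sigma_j (v_j'-v_j)$ bounds $t$.

\emph{Case 2: $\sigma \in \sign(S^\perp)$ and $\sigma^- \neq \emptyset$.}
By~\eqref{sc}, no vector in $\tilde S$ is negative on $\sigma^-$, zero on $\sigma^0$, and nonnegative on $\sigma^+$.
Hence there is $\zeta \in \tilde S^\perp$ with $\sigma_i \zeta_i \le 0$ for all $i$ and $\zeta_j>0$ for some $j \in \sigma^-$.
Let $\hat p^\sigma = (\zeta,0)$. Then $t \zeta_j \le z_j'-z_j$ bounds~$t$.

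\emph{Case 3: $\sigma = \sign(u)$ with $u \in S^\perp$ and $u \ge 0$.}
By~\eqref{sc}, no nonzero vector in $\tilde S$ is zero on $\sigma^0$ and nonnegative on $\sigma^+$.
Hence there is $\zeta \in \tilde S^\perp$ which is negative on all of $\sigma^+$. Let $\hat p^\sigma = (\zeta,0)$.
Since $u \cdot v' = u \cdot a$, some $j \in \sigma^+$ has $v_j' \ge a_j$.
Then $\e^{z_j'+\eps} \ge a_j - \eps > 0$, and $t \abs{\zeta_j} \le z_j - z_j'$ bounds $t$.
\end{proof}

Moving along $p^\sigma$ pushes the residuals in $\supp\sigma$ in the prescribed directions, but it may disturb those in $\sigma^0$.
We will restore the latter by using sign vectors with larger support. Fix $g \in \{r,\ell\}$.

\begin{dfn}
Let $0<\delta \le \eps$. A line segment in $A$, traversed in direction $(\zeta,u)$, is \emph{$\delta$-admissible} if, for every $i$,
\begin{itemize}
\item[(a)] $\abs{g_i} \le \delta$ on the segment, or
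\item[(b)] there is $s \in \{-,+\}$ such that $s g_i \le 0$ on the segment and $s \zeta_i \le 0 \le s u_i$.
\end{itemize}
A \emph{$\delta$-move} $\alpha$ assigns to every $q \in A$ a path $\alpha(q,t)$, $0 \le t \le T(q)$, starting at $q$ and consisting of finitely many (possibly no) $\delta$-admissible segments.
We require that $T$ and $\alpha$ are continuous and that
\[
B^\alpha = \{ q \in Z \mid \text{the path of } q \text{ meets } B \}
\]
is bounded for every bounded $B \subseteq A$.
\end{dfn}

In case (b), $g_i$ approaches zero monotonically and does not cross it.
Hence each of the inequalities $g_i \le \delta$ and $g_i \ge -\delta$, once valid, stays valid along $\delta$-admissible segments.

Such segments also preserve $Z$. Recall $r_i \le g_i \le \ell_i$, which settles case (a).
In case (b) with $s=+$, we have $r_i \le 0$, and $\ell_i$ is nondecreasing. With $s=-$, we have $\ell_i \ge 0$, and $r_i$ is nonincreasing.

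Consequently, a $\delta$-move $\alpha$ followed by a $\delta$-move $\beta$ is a $\delta$-move: if $q \in Z$ and its path meets $B$, then $q \in B^\alpha \cup (B^\beta)^\alpha$.

Let $m_\sigma = \max_{i \in \supp\sigma} \sigma_i g_i$, where $m_0 = -\infty$. This function is nondecreasing along directions in $K_\sigma$.

\begin{lem} \label{moves}
Let $\sigma$ be a sign vector and $0<\delta\le\eps$.
\begin{itemize}
\item[(i)]
There is a $\delta$-move with directions in $K_\sigma$ such that, at the end of every path, $m_\sigma \ge -\delta$ or $\abs{g_i} \le \delta$ for all $i \in \sigma^0$.
\item[(ii)]
If $\sigma \neq 0$, there is a $\delta$-move with directions in $K_\sigma$ such that, at the end of every path, $m_\sigma \ge -\delta$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $\abs{\sigma^0}$, for all $\delta$ simultaneously.

(i): If $\sigma^0 = \emptyset$, take $T=0$.
Otherwise, for every $i \in \sigma^0$ and $s \in \{-,+\}$, replace the $i$-th entry of $\sigma$ by $s$, and take the $\delta$-move given by (ii) for the resulting sign vector.
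Concatenate these moves in any order.
If a path ends with $m_\sigma < -\delta$, then $m_\sigma < -\delta$ along the entire path.
In this case, $s g_i \ge -\delta$ holds after the move for $(i,s)$, and it stays valid afterwards.

(ii): Let $\beta$ be the move given by (i) for $\sigma$ and $\delta/2$.
A \emph{round} consists of $\beta$, followed by a \emph{step} $q \mapsto q + t p^\sigma$, $0 \le t \le \delta/2$.
Every round takes time at least $\delta/2$, so repeating rounds forever defines a continuous map $\alpha \colon A \times [0,\infty) \to A$.
All directions lie in $K_\sigma$, and, once $N$ rounds are completed,
\begin{equation} \label{progress}
\alpha(q,t) \in q + \tfrac{N\delta}{2} \, p^\sigma + K_\sigma .
\end{equation}

\emph{Stopping time.}
Since $r_i \le g_i \le \ell_i$, the set $\{m_\sigma<0\}$ is contained in $Z_\sigma$.
By \eqref{progress} and Lemma~\ref{dir}, $m_\sigma(\alpha(q,t)) \ge 0$ for large $t$. Therefore the continuous function
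\[
\varphi(q,t) = m_\sigma(\alpha(q,t)) + \delta \left( 1 - \tfrac12 \e^{-t} \right)
\]
is strictly increasing in $t$ and eventually positive.
It follows that $T(q) = \min \{ t \ge 0 \mid \varphi(q,t) \ge 0 \}$ is continuous.
We stop the path of $q$ at time $T(q)$. At its end, $m_\sigma \ge -\delta$.

\emph{Admissibility.}
Let $T(q)>0$. Then $\varphi(q,T(q)) = 0$, and hence $m_\sigma < -\delta/2$ along the stopped path.
By the choice of $\beta$, every step on this path starts with $\abs{g_i} \le \delta/2$ for all $i \in \sigma^0$.
By the Lipschitz bound, the step satisfies (a) for $i \in \sigma^0$. For $i \in \supp\sigma$, it satisfies (b) with $s = \sigma_i$.
The segments coming from $\beta$ are $\delta$-admissible as well.

\emph{Boundedness.}
Let $B$ be bounded, and let the stopped path of $q \in Z$ meet $B$ during round $N+1$. Reading \eqref{progress} backwards, we find
\[
q \in \big( B + \tfrac{N\delta}{2} \, p^{-\sigma} + K_{-\sigma} \big) \cap Z_{-\sigma} .
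\]
By Lemma~\ref{dir} for $-\sigma$, the number $N$ is bounded in terms of $B$.
Define bounded sets by $B_0 = B$ and $B_{j+1} = (B_j')^\beta$, where $B_j'$ is the $\delta$-neighborhood of $B_j$.
The stopped path lies in $Z$, so a round that meets $B_j$ starts in $B_{j+1}$.
Hence $q \in B_{N+1}$, and $B^\alpha$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $\alpha$ be the $\delta$-move from Lemma~\ref{moves}(i) for $\sigma=0$, and define
$H \colon Z \times [0,1] \to Z$ by $H(q,t) = \alpha(q,t\,T(q))$.
This map is proper, since $H^{-1}(B) \subseteq B^\alpha \times [0,1]$.
It deforms the identity of $Z$ into a map $Z \to Z^g_\delta$, and it keeps $Z^g_\delta$ inside itself.
Thus $H(\cdot,1)$ is a proper homotopy inverse of the inclusion.
\end{proof}

\subsection{Special cases: points and curves} \label{sec:special}

For a finite set, $\chi$ is the cardinality. Hence Theorem~\ref{main} contains the following criterion for bijectivity.

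\begin{cor} \label{square}
Let $d = \tilde d$. The following statements are equivalent:
\begin{enumerate}
\item Condition \eqref{sc} holds.
\item $F_c \colon \R^d \to C^\circ$ is a diffeomorphism for all $c>0$.
\item The number of solutions is finite and odd for all $c>0$ and $y \in C^\circ$.
\end{enumerate}
\end{cor}

According to~\cite[Theorem~14]{MHR}, statement~2 is equivalent to the conjunction of three conditions:
(i) injectivity of all $F_c$, (ii) a condition on the proper faces of $\cone \tilde W$, and (iii) a nondegeneracy condition.
For $C = \R^d$, condition (iii) requires that every $z \in \tilde S^\perp$ with a positive component has a level set $\{ i \mid z_i = \lambda \}$, $\lambda>0$, which is not the support of a nonnegative vector in $S$.
The next example, listed as bijective in~\cite[Example~20]{MHR} and~\cite{AMR}, shows that these conditions do not suffice.

\begin{exa} \label{exa:mhr}
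Let $d = \tilde d = 3$ and
\[
F_c(x) =
\begin{pmatrix}
c_3 \e^{x_3} + c_4 \e^{-x_3} - c_5 \e^{-x_1} \\
c_1 \e^{x_1+x_2} - c_2 \e^{x_1-x_2} - c_6 \e^{x_1/2} \\
c_3 \e^{x_3} - c_4 \e^{-x_3}
\end{pmatrix} .
\]
The value $F_c(x)$ determines $x_3$, $x_1$, and $x_2$, in this order, so (i) holds.
We have $C = \cone \tilde W = \R^3$, so (ii) is vacuous.
The supports of nonnegative vectors in $S$ are the unions of $\{1,2\}$, $\{1,6\}$, and $\{3,4,5\}$. A vector
\[
z = (x_1+x_2, \, x_1-x_2, \, x_3, \, -x_3, \, -x_1, \, x_1/2)^\trans
\]
violating (iii) must therefore have $x_3=0$ and $x_1 \ge 0$.
If $x_1=0$, only one component is positive. If $x_1>0$, then $z_1 = z_6$, and the value $z_2 = 3x_1/2$ occurs only once.
Since no singleton is among the supports, (iii) holds.

Nevertheless, for $c = (1,\ldots,1)^\trans$, the equation $F_c(x) = (3,0,0)^\trans$ leads to $x_3=0$ and $2 - \e^{-x_1} = 3$, so it has no solution.
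Accordingly, $\rho = (0,0,-,-,0,0)$ and $\tau = (0,0,-,-,+,0)$ violate~\eqref{sc}.
The gap lies in~\cite[Lemma~11]{MHR}, where a growth estimate along rays is taken to be uniform in the ray.
\end{exa}

For $k=1$, condition~\eqref{sc} holds if and only if every solution set is a single open arc.
Already this case cannot be reduced to $k=0$ by restricting the variables to a subspace.

\begin{exa} \label{exa:arc}
Let $d=2$, $\tilde d=3$, and $F_c = (f_1-f_3, \, f_2-f_3)^\trans$, where
\[
f_i(x) = c_{ii} \e^{x_i} + \sum_{j \neq i} c_{ij} \e^{-x_j}, \qquad i = 1,2,3 .
\]
Here $C = \R^2$. Vectors $u \in S^\perp$ have the form $u_{ij} = \eta_i$ with $\eta_1+\eta_2+\eta_3=0$,
and $\tilde S$ is given by $\tilde u_{jj} = \sum_{i \neq j} \tilde u_{ij}$ for $j=1,2,3$.
Suppose that the signs of $u$ and $\tilde u$ violate~\eqref{sc}. Then one or two entries of $\eta$ are negative.
If $\eta_j$ is the only negative entry, then $\tilde u_{jj} < 0 \le \sum_{i \neq j} \tilde u_{ij}$.
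If $\eta_j$ is the only nonnegative entry, then $\tilde u_{jj} \ge 0 > \sum_{i \neq j} \tilde u_{ij}$.
Both are impossible, so every $F_c$ is a trivial $\R$-bundle.

Now let $b \in \R^3$ be nonzero; by symmetry, assume $b_3 \neq 0$. Consider the Jacobian determinant of $x \mapsto (F_c(x), b \cdot x)$ at $x=0$.
It tends to $b_3$ if $c_{11}=c_{22}=1$, and to $-b_3$ if $c_{12}=c_{21}=1$, as the other parameters tend to zero.
So it vanishes for some $c>0$. Hence there is no plane $b^\perp$ on which all $F_c$ are injective.
\end{exa}

\section{Robustness} \label{sec:robust}

We now perturb the exponents, that is, the subspace $\tilde S$ in its Grassmannian. The relevant condition is the closure condition
\begin{equation} \label{cc} \tag{cc}
\sign(S^\perp) \subseteq \overline{\sign(\tilde S^\perp)} .
\end{equation}
For $k=0$, it is equivalent to the one studied in~\cite{CMPY,MHR}, see~\cite[Corollary~28]{MHR}.
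By Theorem~\ref{alt}, \eqref{cc} holds if and only if there are no $\tau \in \sign(S^\perp)$ and nonzero $\rho \in \sign(\tilde S)$ with $\rho \le \tau$.
In particular, it implies~\eqref{sc}. The converse fails in Example~\ref{exa:arc}: take $\eta = (2,-1,-1)$, and let $\tilde u_{22} = \tilde u_{32} = -1$ be the only nonzero entries of $\tilde u$.

Under \eqref{cc}, solutions can be continued with controlled speed.

\begin{lem} \label{lift}
Assume \eqref{cc}. For every $i$, there is a bounded smooth map $\xi^i \colon \R^n_{>0} \to \R^{\tilde d}$ such that
\[
J(v) \, \xi^i(v) = v_i w^i \qquad \text{and} \qquad \tilde w^i \cdot \xi^i(v) > -v_i .
\]
\end{lem}
\begin{proof}
For every $\tau \in \sign(S^\perp)$, choose $x^\tau$ with $\tau_j \, \tilde w^j \cdot x^\tau \ge 1$ for all $j \in \supp\tau$. Let $\kappa = \max_\tau \abs{x^\tau}$, and consider the compact convex set
$Q = \{ x \mid \abs{x} \le \kappa, \, \tilde w^i \cdot x \ge 0 \}$.

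We claim that $v_i w^i \in J(v) Q$. Otherwise, strict separation yields $u \in S^\perp$ with
\[
v_i u_i > \sum_{j=1}^n v_j u_j \, \tilde w^j \cdot x \quad \text{for all } x \in Q .
\]
Taking $x=0$ shows $u_i>0$. Hence $x^\tau \in Q$ for $\tau = \sign(u)$, and we obtain $v_i u_i > \sum_j v_j \abs{u_j}$, which is absurd.

Since $J(v)$ is surjective, a solution in $Q$ at one point $v$ extends to a smooth local solution with $\abs{\xi^i} < \kappa+1$ and $\tilde w^i \cdot \xi^i > -v_i$.
All conditions are convex, so a partition of unity completes the proof.
\end{proof}

As a consequence, no exceptional parameters remain, whatever the dimension. The case $k=0$ of the next result is~\cite[Theorem~31]{MHR}.

\begin{thm} \label{robust}
Let $k \ge 0$. The following statements are equivalent:
\begin{enumerate}
\item $F_c$ is a trivial $\R^k$-bundle for all $c>0$ and all small perturbations of $\tilde S$.
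\item Condition \eqref{sc} holds for all small perturbations of $\tilde S$.
\item Condition \eqref{cc} holds.
\end{enumerate}
\end{thm}
\begin{proof}
(1 $\Rightarrow$ 2): By Lemma~\ref{nec}.

(2 $\Rightarrow$ 3): We argue as in~\cite[Lemma~25]{MHR}. If \eqref{cc} fails, there are $u \in S^\perp$ and a nonzero $\tilde u \in \tilde S$ with $\sign(\tilde u) \le \sign(u)$.
For small $t>0$, the vector $\tilde u + tu$ lies in a small perturbation of $\tilde S$. It has the same signs as $u$, which violates~\eqref{sc}.

(3 $\Rightarrow$ 1): Condition \eqref{cc} asks that $\tilde S^\perp$ meet finitely many open sets, so it persists under small perturbations.
By Lemma~\ref{recog} and Theorem~\ref{meigniez}, it suffices to show that \eqref{cc} makes every $X_{c,y}$ homeomorphic to $\R^k$.

On the space of pairs $(c,x)$, with $v = c \circ \e^{\tilde W^\trans x}$, consider the $2n$ vector fields
\begin{align*}
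V_i &\colon \quad \dot c_i = -c_i, \quad \dot c_j = 0 \text{ for } j \neq i, \quad \dot x = \xi^i(v) , \\
V_i' &\colon \quad \dot c = 0, \quad \dot x = \xi^i(v)/v_i .
\end{align*}
Along $V_i$, the value $F_c(x)$ is constant, and $\dot x$ is bounded.
Along $V_i'$, the value $F_c(x)$ has derivative $w^i$, and $\ln v_i$ has derivative greater than $-1$; hence $\dot x$ is bounded on bounded forward time intervals.
So all flows exist for all positive times.
Composing the flows of $V_i$ and $V_i'$ for small times $s_i>0$ and $t_i>0$, we obtain an injective immersion
\[
X_{c \circ \e^s, \, y - Wt} \to X_{c,y}
\]
of $k$-manifolds, that is, an open embedding.

Let $E \subseteq X_{c,y}$ be compact. For small $s,t$, the flows can be run backwards from $\{c\} \times E$, so the image of the embedding contains $E$.
The corresponding pairs $(c \circ \e^s, y-Wt)$ fill an open set, and we choose a generic one.
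By Theorem~\ref{main}, $E$ lies in an open subset of $X_{c,y}$ homeomorphic to $\R^k$, and hence also in a relatively compact one.
Thus $X_{c,y}$ is an increasing union of open $k$-cells. By Brown's theorem~\cite{Brown}, such a union is an open $k$-cell.
\end{proof}

\section{Applications to chemical reaction networks} \label{sec:crn}

Consider a reaction network with generalized mass-action kinetics, with stoichiometric subspace $S$, kinetic-order subspace $\tilde S$, and kinetic deficiency $\tilde\delta$.
For the definitions and the following facts, see~\cite{MR14} and~\cite[Section~5]{MHR}.
Complex-balanced equilibria exist for all rate constants exactly if the network is weakly reversible and $\tilde\delta=0$.
In this case, they form a set $c \circ \e^{\tilde S^\perp}$, and every $c>0$ occurs for suitable rate constants.
The map $x \mapsto c \circ \e^{\tilde W^\trans x}$ identifies $X_{c,Wa}$ with the complex-balanced equilibria in the stoichiometric class of $a>0$.
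Here, $k = \dim S - \dim \tilde S$, and Theorems~\ref{main} and~\ref{robust} take the following form.

\begin{thm}
The complex-balanced equilibria in every positive stoichiometric class form an acyclic manifold, for all rate constants,
if and only if the network is weakly reversible, $\tilde\delta=0$, and \eqref{sc} holds.
These manifolds have dimension $k = \dim S - \dim \tilde S$. All of them are diffeomorphic to $\R^k$ if, in addition, $k \le 3$ or \eqref{cc} holds.
\end{thm}

\appendix
\section*{Appendices}

\section{Recognizing Euclidean space} \label{app:top}

We combine classical results from the topology of manifolds with an embedding property of the solution sets.

\begin{lem} \label{recog}
Let $J(v)$ be surjective for all $v>0$, and let $X = X_{c,y}$ be acyclic.
If $k \le 3$ or if $X$ is properly homotopy equivalent to $\R^k$, then $X$ is diffeomorphic to $\R^k$.
\end{lem}
\begin{proof}
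For $k \le 2$, the only acyclic $k$-manifold is $\R^k$.
For $k \ge 5$, the manifold $X$ is contractible and simply connected at infinity, and such a manifold is diffeomorphic to $\R^k$ by Stallings' theorem~\cite{Stallings}.

Let $k \in \{3,4\}$. The critical values of the proper function $x \cdot x$ on $X$ form a definable set of measure zero, hence a finite set.
For large $R$, the set $N = \{ x \in X \mid x \cdot x \le R \}$ is therefore a compact manifold with boundary, and $X$ arises from $N$ by attaching $\partial N \times [0,\infty)$.
In particular, $X$ is diffeomorphic to the interior of $N$.

We show that $N$ embeds smoothly in $\R^k$.
Choose smooth functions $f_i \colon \R \to \R$ with $f_i(\tilde w^i \cdot x) = c_i \e^{\tilde w^i \cdot x}$ near $N$, whose derivatives lie in a compact subset of $\R_{>0}$. For $t \in [0,1]$, let
\[
G_t(x) = \sum_{i=1}^n \big( (1-t) f_i(\tilde w^i \cdot x) + t \, \tilde w^i \cdot x \big) w^i .
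\]
The Jacobian matrix of $G_t$ is $J(v)$, with $v$ in a compact subset of $\R^n_{>0}$, so its right inverse $J^+ = J^\trans (J J^\trans)^{-1}$ is bounded.
The right-hand side of $\dot x = -J^+ \partial_t G_t(x)$ grows at most linearly, and the flow preserves the value $G_t(x)$.
Hence it maps $G_0^{-1}(y) \supseteq N$ diffeomorphically onto the affine space $G_1^{-1}(y) \cong \R^k$.

If $k=3$, then $\partial N$ is a $2$-sphere, since $N$ is acyclic.
By Alexander's theorem~\cite{Alexander}, a smooth $2$-sphere in $\R^3$ bounds a ball. So $N$ is a ball.

If $k=4$, then $\partial N$ is simply connected, and hence diffeomorphic to the $3$-sphere by Perelman's theorem~\cite{MT}.
We conclude with Mazur's infinite sum argument~\cite{Mazur}.
Capping off $N$ and its complement in the $4$-sphere with balls gives closed manifolds $\Sigma$ and $\Sigma'$ whose connected sum is the standard $4$-sphere.
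The interior of $N$ is diffeomorphic to
\[
\R^4 \# \Sigma \cong \R^4 \# \Sigma \# (\Sigma' \# \Sigma) \# \cdots \cong \R^4 \# (\Sigma \# \Sigma') \# (\Sigma \# \Sigma') \# \cdots \cong \R^4 . \qedhere
\]
\end{proof}

To pass from the fibers to the map, we use the following result.

\begin{thm}[\cite{Meigniez}, Corollary~31] \label{meigniez}
A surjective smooth submersion whose fibers are all diffeomorphic to $\R^k$ is a locally trivial smooth fiber bundle.
\end{thm}

Over the convex set $C^\circ$, every such bundle is trivial.

\section{A theorem of the alternative} \label{app:alt}

\begin{thm}[\cite{Rockafellar}, Theorem~22.6] \label{alt}
For a subspace $L \subseteq \R^n$ and a product $P$ of $n$ nonempty real intervals,
$L \cap P = \emptyset$ if and only if some $u \in L^\perp$ satisfies $u \cdot p > 0$ for all $p \in P$.
\end{thm}

In the proof of Lemma~\ref{dir}, the subspaces and intervals are as follows.
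\begin{center}
\begin{tabular}{c|c|ccc}
 & $L$ & $i \in \sigma^-$ & $i \in \sigma^0$ & $i \in \sigma^+$ \\ \hline
Case 1 & $S^\perp$ & $(-\infty,0)$ & $\{0\}$ & $(0,\infty)$ \\
Case 2 & $\tilde S$ & $(-\infty,0)$ & $\{0\}$ & $[0,\infty)$ \\
Case 3 & $\tilde S^\perp$ & $(-\infty,0)$ & $\R$ & $(0,\infty)$
\end{tabular}
\end{center}
In Cases 2 and 3, $\zeta$ is the negative of the resulting vector in $\tilde S^\perp$.
The last row, with $\sigma = \tau$, also gives the reformulation of~\eqref{cc} in Section~\ref{sec:robust}.

\end{document}
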